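\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{Lifetime of the disordered state of the bidimensional\\ Potts model in the large $q$ limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the square lattice Potts model starts to order after a quench to a temperature between the pseudo spinodal $T_c/2$ and $T_c$, for large $q$ and infinite volume. For $T\le 3T_c/4$ we prove that the lifetime of the disordered state is $\frac38\, q e^{-J/T}\ln(qe^{-J/T})$ to leading order. For $T>3T_c/4$ we prove that it is $q^{\kappa+o(1)}$, with an explicit exponent, and that the energy departs from its plateau as $t^3$ up to logarithms. The exponent has a kink at each temperature $T_c(2k+1)/(2k+2)$, and the pseudo spinodal is the first term of this sequence. The proofs rest on a comparison of the $q$ colours with independent Ising models.
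\end{abstract}

\section{Introduction}

The ferromagnetic Potts model~\cite{Potts,Wu} is the standard lattice model of a system with many equivalent ordered phases. In two dimensions its transition is of first order for $q>4$, so a quench across it involves metastability and nucleation as well as coarsening. The limit of many colours, which is the relevant one for grain growth, offers the best chance of treating these processes analytically.

Mazzarisi {\it et al.}~\cite{Mazzarisi} described the metastable disordered state in this limit. Chippari, Cugliandolo and Picco~\cite{CCP} located the pseudo spinodal on several lattices, finding $T_c/2$ on the square one. Below it the system orders locally in a few sweeps, freezes, and coarsens on the time-scale $e^{J/T}$. Above it the $q=\infty$ model never leaves the disordered state. This analysis was extended to the cubic lattice in~\cite{CP}.

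These works do not give the time-scale above the pseudo spinodal at finite $q$. Corberi {\it et al.}~\cite{Corberi}, who simulated this regime for $q\le100$, point out that the lifetime has not been determined and that the order of the limits of large $q$ and large volume needs to be clarified. It has even been argued that the metastability is a finite size effect~\cite{MM}. Recent scaling arguments and simulations, see~\cite{PRV} and references therein, concern a different limit, $T\to T_c$ at fixed $q$.

In this paper we obtain the large $q$ lifetime at every fixed $T/T_c\in(1/2,1)$, with the thermodynamic limit taken first. We prove matching upper and lower bounds on the energy as it leaves its plateau. They hold until the ordered fraction is $q^{-o(1)}$. The last stage, in which the grains collide and fill the plane, is not covered.

The mechanism is nucleation and growth in the sense of Kolmogorov and Avrami~\cite{KA}. For the low temperature Ising model in a field, the critical droplet was found by Neves and Schonmann~\cite{NS}. The infinite volume relaxation time is due to Dehghanpour and Schonmann~\cite{DS}, see also~\cite{KS,CM}. We follow their picture, and we borrow restricted ensembles~\cite{Schonmann} and the rectangle process of bootstrap percolation~\cite{AL}. The Ising theorems do not apply here, for two reasons. The Potts dynamics are not monotone, since droplets of different colours obstruct each other. Moreover, ordering results from $q$ competing events, each of very small probability. Our main tool is an inequality showing that the colours are negatively correlated. Its proof adapts an argument of Liggett for the exclusion process~\cite{Liggett}.

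The paper is organised as follows. Section~\ref{sec:model} defines the model and states the results. In Sec.~\ref{sec:meta} we compare the colours with Ising models and bound the probability that a droplet appears and spreads. Section~\ref{sec:growth} gives the converse estimates for a single droplet. We combine them in Sec.~\ref{sec:life} and conclude in Sec.~\ref{sec:concl}.

\section{The model}
\label{sec:model}

Spins $s_x\in\{1,\dots,q\}$ sit on an $L\times L$ periodic square lattice. Each bond joining equal spins has energy $-J$, and $T_c=J/\ln(1+\sqrt q)$. The initial spins are independent and uniform. Each spin is updated at rate one by the heat-bath rule: it takes colour $c$ with probability proportional to $w^{n_c}$, where $w=e^{J/T}$ and $n_c$ is the number of its neighbours of that colour.

Let $\phi(t)$ be the probability that two given neighbours are equal at time $t$. The energy per site is $-2J\phi(t)$, and at large $q$ the growing length of~\cite{CCP} is $R=1/(1-\phi)$.

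We fix $T/T_c\in(1/2,1)$ and set
\begin{equation}
\theta=\frac{T_c}{2T},\qquad \gamma=1-\theta,\qquad h=2\theta-1,\qquad
\eps=\frac wq,\qquad \ell=\eps^{-1/2},\qquad \lambda=\ln q .
\end{equation}
Then $w\simeq q^\theta$ and $\eps\simeq q^{-\gamma}$, where $\simeq$ means that the ratio tends to one. Note that $\theta=h+\gamma$ and $h+2\gamma=1$. Finally, let $k=\lceil\gamma/h\rceil$ and
\begin{equation}
\Gamma=2\sum_{j=0}^{k-1}(\gamma-jh),\qquad
\kappa=\frac{\Gamma+\gamma}{3}=\frac13\Big[k^2+k+1-(2k^2+1)\frac{T_c}{2T}\Big].
\label{eq:kappa}
\end{equation}
The integer $k$ is the one for which
\begin{equation}
T_{k-1}<T\le T_k,\qquad T_k=\frac{2k+1}{2k+2}\,T_c .
\end{equation}

\begin{theorem}
Let $q\to\infty$ at fixed $T/T_c$, with $L\ge q^{\kappa+1}$ or $L=\infty$.
\begin{itemize}
\item[(i)] If $T_c/2<T\le3T_c/4$, then for every fixed $0<\eta<3/8$,
\begin{equation}
\phi(t)=\eps^{\,1-8\eta/3+o(1)}\qquad\text{at}\qquad t=\eta\,\eps^{-1}\ln(1/\eps).
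\end{equation}
\item[(ii)] If $3T_c/4<T<T_c$, there is a constant $C$ such that, for $\lambda^C/\eps\le t\le q^\kappa/\lambda^{C}$,
\begin{equation}
\lambda^{-C}\,(t/q^\kappa)^3\;\le\;\phi(t)\;\le\;C\eps+\lambda^{C}\,(t/q^\kappa)^3 .
\end{equation}
\end{itemize}
In both cases the upper bound on $\phi(t)$ also bounds $\phi$ at all earlier times.
\end{theorem}

Let $t_m(\nu)$ be the first time at which $\phi$ reaches $q^{-\nu}$. For every small $\nu>0$ the theorem gives
\begin{equation}
t_m(\nu)=
\begin{cases}
\big[\frac38\big(1-\frac\nu\gamma\big)+o(1)\big]\;qe^{-J/T}\ln\big(qe^{-J/T}\big), & T_c/2<T\le 3T_c/4,\\[4pt]
q^{\,\kappa-\nu/3}\,(\ln q)^{O(1)}, & 3T_c/4<T<T_c .
\end{cases}
\label{eq:tm}
\end{equation}
By the lifetime we mean these asymptotics with $\nu\to0$ taken after $q\to\infty$. In particular, no positive fraction of the system orders earlier.

The picture behind the theorem is simple. The critical droplet is a $k\times(k+1)$ rectangle with one extra spin, and such droplets appear at rate $q^{-\Gamma}$ per site. A spin sticks to a flat side at rate $\eps$ and starts a new row with probability $2/3$. A droplet smaller than $\ell$ therefore grows as $e^{4\eps t/3}$, and a larger one grows at speed $1/\ell$. For $k=1$ the droplets meet at the end of the exponential stage. For $k\ge2$ they meet much later, when $q^{-\Gamma}t\,(t/\ell)^2\approx1$.

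Below, $C$ denotes constants independent of $q$ and $L$, and we omit integer parts. A probability is {\it negligible} if it is $O(q^{-M})$, with $M$ as large as we wish. Two constants, $K$ and $m$, are chosen large after $M$. We only take unions of polynomially many negligible events, with a degree that does not depend on $K$ or $m$. We work at finite $L$. The case $L=\infty$ follows because all bounds are uniform in $L$.

\section{Metastability in the large $q$ limit}
\label{sec:meta}

\subsection{Comparison with Ising models}

Give each site a Poisson clock of rate one, and each ring an independent uniform variable $U\in[0,1]$. For $z>0$ we define a random set of sites as follows. At a ring, the site is put in the set if
\begin{equation}
U<p_n=\frac{w^n}{w^n+z},
\end{equation}
where $n$ is its number of neighbours in the set, and it is removed otherwise. These are the heat-bath dynamics of an Ising model in a field. The process is {\it confined} to $B$ if the sites outside $B$ are kept out of the set. For given rings it increases with $B$ and with the initial set.

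The {\it upper process} $\zeta$ has $z=q-1$, and the {\it lower process} $\xi$ has $z=q+4w$. For both,
\begin{equation}
p_0\simeq1/q,\qquad p_1\simeq\eps,\qquad 1-p_n\simeq q^{-h-(n-2)\theta}\quad(n\ge2),
\end{equation}
and $p_1\le\eps$. A ring with $U<p_1$ is called a {\it mark}. A set {\it doubles} a site if it contains at least two of its neighbours.

Let $X^c_u$ be the set of sites of colour $c$ at time $u$. For one chosen colour $c$, we run the Potts dynamics so that a site takes colour $c$ exactly when $U$ is below the heat-bath probability of $c$. This probability is at most the $p_n$ of $\zeta$. It is at least the $p_n$ of $\xi$ unless another colour doubles the site. Hence $\xi$ confined to $B$ stays inside $X^c$ for as long as no other colour doubles a site of $B$.

A {\it hitting event} $\cA$ states that a set-valued process belongs to $F_u$ at some time $u\le t$. Here the families $F_u$ are closed under adding sites and piecewise constant in $u$. We write $\alpha(\cA)$ for its probability under $\zeta$, started with independent sites of density $1/q$.

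\begin{lemma}
\label{lem:neg}
(a) The probability that at least $j$ colours realise $\cA$ is at most $[q\alpha(\cA)]^j/j!$.

(b) Let $\xi$ be confined to $B$ and empty at time $t_1$, and let $\cG$ be an increasing event for $\xi_{t_2}$, with $t_2\le t$. Suppose that doubling a site of $B$ during $[t_1,t_2]$ implies $\cA$. Then
\begin{equation}
\PP(\cG,\ \text{some colour other than $c$ realises }\cA)\le q\,\alpha(\cA)\,\PP(\cG).
\end{equation}
\end{lemma}

\begin{proof}
Let $g_u(A)$ be the probability that $\zeta$, started from $A$ at time $u$, realises $\cA$ during $[u,t]$. It increases with $A$. Put $G^c_u=1$ if colour $c$ has realised $\cA$ by time $u$, and $G^c_u=g_u(X^c_u)$ otherwise. A colour gains sites no faster than $\zeta$ would, and loses them no slower. So each $G^c$ is a supermartingale.

In a jump, one colour gains a site and another loses it. At most two of the $G^c$ change, and they move in opposite directions. The cross term in the increment of a product is thus non-positive, and every product over distinct colours is a supermartingale. The same argument with $w=1$, run for an infinite time from a fixed configuration, shows that a product of $j$ factors has initial mean at most $\alpha^j$. Summing over sets of $j$ colours gives (a).

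For (b), let $V_u=\PP(\cG\mid\xi_u)$ on $[t_1,t_2]$, extended as a constant on either side. It is a martingale and an increasing function of $\xi_u$. Let $\tau$ be the first time in $[t_1,t_2]$ at which another colour doubles a site of $B$, with $\tau=\infty$ if there is none. Up to and including $\tau$ we have $\xi\subset X^c$. When $\xi$ gains a site its new colour is $c$, and when $\xi$ loses one its old colour was $c$. Therefore $V_{u\wedge\tau}$ and $G_u^{c'}$, for $c'\ne c$, never jump in the same direction, and their product is a supermartingale.

If $\tau<\infty$, some colour $c'\neq c$ has realised $\cA$, and $V_\tau$ is the conditional probability of $\cG$. If $\tau=\infty$, then $V_t$ is the indicator of $\cG$. The probability in (b) is thus at most $\EE[V_{t\wedge\tau}\sum_{c'\ne c}G^{c'}_t]\le q\alpha\,\PP(\cG)$.
\end{proof}

Part (b) says that conditioning one colour to nucleate, however unlikely this is, does not spoil the bound on the other colours.

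\subsection{The nucleation barrier}

Let $Z(A)$ be half the perimeter of $A$. It equals the number of maximal horizontal and vertical runs in $A$. Both Ising processes are reversible for the weight $\pi(A)=w^{2|A|-Z(A)}z^{-|A|}$. For sets of bounded size,
\begin{equation}
\pi(A)\simeq q^{-E(A)},\qquad E(A)=\theta Z(A)-h|A| .
\end{equation}

Consider the quasi-squares $1\times1$, $1\times2$, $2\times2$, $2\times3,\dots$ The first has $E=1$, and adding a row of length $j$ changes $E$ by $\gamma-(j-1)h$. The energy therefore increases along the sequence up to $k\times(k+1)$, where it equals $1+\Gamma-\gamma$. Quasi-squares have the largest area for their perimeter. So any set has at least the perimeter, and at least the energy, of the first quasi-square that is no smaller in area. With $n_*=k(k+1)+1$ we obtain
\begin{equation}
E(A)\ge
\begin{cases}
1, & 1\le|A|<n_*,\\
1+\gamma, & 2\le|A|<n_*,\\
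1+2\gamma-h, & 3\le|A|<n_*,\\
1+\Gamma, & |A|=n_* .
\end{cases}
\label{eq:E}
\end{equation}

The {\it restricted process} $\hat\zeta$ is $\zeta$ confined to a box, with every move that would create a connected cluster of $n_*$ or more sites rejected. We write $\hat\PP$ for its stationary law, whose one-time weights are proportional to $\pi$. Erasing clusters preserves the restriction. Hence given disjoint sets are clusters with probability at most the product of their weights.

We first show that, at any site $x$,
\begin{equation}
\sum\pi(A_1)\cdots\pi(A_j)\times(\text{rate of the rejected move at }x)\le Cq^{-1-\Gamma},
\label{eq:flux}
\end{equation}
where the sum runs over the possible families of clusters adjacent to $x$. It has boundedly many terms. If the clusters have $n_*-1$ sites in total, detailed balance bounds the term by the weight of a set of $n_*$ sites, and~(\ref{eq:E}) applies.

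Otherwise, let $i\ge2$ be the first index with $|A_1|+\dots+|A_i|\ge n_*$, and put $n=n_*-\sum_{i'<i}|A_{i'}|\le|A_i|$. A quasi-square with a partial row gives a set of $n$ sites with energy at most $E(A_i)+\gamma$. Gluing this set to $A_1\cup\dots\cup A_{i-1}$ along a bond gains at least $\theta>\gamma$ and produces a set of $n_*$ sites. Thus $\sum E(A_{i'})\ge1+\Gamma$, which proves~(\ref{eq:flux}).

We need three further estimates.
\begin{itemize}
\item[(R1)] At a given time, a given bond lies in $\hat\zeta$, or a given site is doubled, with probability at most $C\eps/q$.
\item[(R2)] Some site of a region $D$ is doubled during a time interval of length $u$ with probability at most $C|D|(\eps+u\eps^2)/q$.
\item[(R3)] For $m$ large, the probability that a given box of side $\ell$ contains $m$ sites of $\hat\zeta$ at some time in an interval of polynomial length is negligible.
\end{itemize}
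The first follows from~(\ref{eq:E}), since $q^{-2}\le\eps^2/q$ for large $q$.

For (R2), a site becomes doubled only when $\hat\zeta$ gains a site $x$ at distance two from another of its sites. We bound the stationary rate of such gains according to the number $n$ of neighbours of $x$ in $\hat\zeta$. For $n=0$ it is at most $Cq^{-2}$. For $n=1$ two nearby sites are already present, so it is at most $\eps\cdot C\eps/q$. For $n\ge2$ with neighbours in different clusters it is at most $Cq^{-2}$. In the remaining case the move creates a cluster of at least four sites, and detailed balance gives $Cq^{-(1+2\gamma-h)}q^{-h}$. All these rates are $O(\eps^2/q)$.

For (R3), at least $m/n_*$ clusters meet the box. At a given time this has probability at most $(C\ell^2/q)^{m/n_*}$, and $\ell^2/q\simeq q^{\gamma-1}$. The stationary rate of entering this event is at most $\ell^2$ times larger.

\subsection{The reach of a droplet}

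The {\it closure} of a set is obtained by repeatedly adding the sites that it doubles. Equivalently~\cite{AL}, one starts from its single sites and repeatedly replaces two rectangles at graph distance at most two by the smallest rectangle containing both. This operation does not increase the total half-perimeter.

We also use the finite speed of propagation. A chain of successive rings covers a distance $20u$ from a given site within time $u$ with probability at most $(4e/20)^{20u}$. This is negligible when $u$ is a positive power of $q$.

In the two cases of the theorem we define the reach
\begin{equation}
\text{(i)}\quad r=q^\delta e^{4\eps t/3},\qquad\qquad\text{(ii)}\quad r=\lambda^3t/\ell .
\end{equation}
In case (i), $t=\eta\eps^{-1}\ln(1/\eps)$ and $\delta>0$ is fixed and small enough that $r/\ell$ is a negative power of $q$. In case (ii) we assume $1/\eps\le t\le q^\kappa$.

\begin{lemma}
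\label{lem:loc}
Let $\cA$ be a hitting event that depends only on a box $\Lambda_0$ of side at most $r$. Then, up to a negligible term,
\begin{equation}
\alpha(\cA)\le2\,\hat\PP(\cA)+C\,r^2\,t\,q^{-1-\Gamma},
\end{equation}
where $\hat\PP$ refers to a suitable box containing $\Lambda_0$.
\end{lemma}

\begin{proof}
By the finite speed of propagation we may confine $\zeta$ to the box $\Lambda$ of sites within distance $20t$ of $\Lambda_0$.

To compare initial conditions, put $x$ in $\zeta_0$ if its last ring before time $0$ had $U<1/q$. Run a stationary $\hat\zeta$ from time $-\lambda^2$. Outside a negligible event, every site rings during $[-\lambda^2,0]$. If no move is rejected in that interval, then $\zeta$ confined to the box of $\hat\zeta$ lies inside $\hat\zeta$ from time $0$ until the first rejection.

\medskip\noindent{\it Case (i).} Here $\gamma\le1/3$. The number of initial sites in $\Lambda$, plus the number of rings in $\Lambda\times[0,t]$ with $U<p_0$, has mean at most $Ct^3/q\le C\lambda^3$. It is at most $\lambda^4$ outside a negligible event. We reveal all the corresponding sites in advance and let $H$ be their closure.

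We now enlarge $H$ in time, keeping it closed, so that $\zeta$ is always contained in $H$ together with at most one {\it pending} site. When no site is pending, $\zeta$ can leave $H$ only through a mark at an outer neighbour $y$ of $H$. If $y$ is within distance two of a second rectangle of $H$, we add it to $H$ at once, and two rectangles merge. Otherwise $y$ becomes pending. It then has at most two {\it lateral} neighbours, meaning sites outside $H$ that are adjacent to both $y$ and $H$. The pending period ends at the first of the following events.
\begin{itemize}
\item The site $y$ rings without a mark. It is then out of $\zeta$, and $H$ is unchanged.
\item A lateral neighbour rings. We add $y$ to $H$ and take the closure.
\item Another outer neighbour of $H\cup\{y\}$ gets a mark. We add both sites and take the closure.
\end{itemize}

Let $Y$ be the sum of $Z(H)$, the number of rectangles of $H$, and $\lambda$. Attempts start at rate at most $2\eps Y$. An immediate merger does not increase $Y$. The three outcomes above increase it by at most $0$, $1$ and $2$. Their rates are $1-o(1)$, at most $2$, and $O(\eps Y)$. As long as $Y\le\ell$, an attempt therefore increases $Y$ by at most $2/3+o(1)$ on average.

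Fix an integer $j$ and stop the process when $Y$ exceeds $\ell$. Let $f$ be the conditional mean of $Y^j$ at the end of the current attempt, with $f=Y^j$ if there is none. Then $f\ge Y^j$, and $f$ has no drift during a pending period. Since $Y\ge\lambda$, its drift at other times is at most $(4/3+o(1))j\eps f$. It follows that
\begin{equation}
\EE\,Y_t^j\le(C\lambda^4)^j\,e^{(4/3+o(1))j\eps t}.
\end{equation}
Markov's inequality with $j$ large shows that $Y_t\le r/4$ outside a negligible event.

On that event, every connected component of the set of sites ever visited by $\zeta$ has diameter at most $r$. So on $\Lambda_0$ the process is contained in the one confined to the sites within distance $r$ of $\Lambda_0$. We take $\hat\zeta$ in this box, and~(\ref{eq:flux}) bounds the probability of a rejection by $Cr^2tq^{-1-\Gamma}$.

\medskip\noindent{\it Case (ii).} We take $\hat\zeta$ in $\Lambda$ and first prove a speed limit. Suppose that $\zeta\subset\hat\zeta\cup P$ at time $u$, where $P$ is the half-plane below some row. Suppose also that no move is rejected during $[u,u+\ell/40]$. We claim that, outside a negligible event, the inclusion holds throughout this interval with $P$ shifted upwards by $C\lambda^2$.

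Consider $\lambda^2$ pairs of adjacent rows just above $P$, with gaps of $n_*$ rows between pairs, and a site $x$ above all of them. By the finite speed of propagation, the evolution at $x$ is that of the process confined to the box of radius $\ell/2$ around $x$. Inside this box each pair receives a mark with probability at most $1/16$, independently of the others. Half of the pairs do so with probability at most $2^{-\lambda^2}$. No cluster of $\hat\zeta_u$ meets two pairs, so half of the pairs meet $\hat\zeta_u$ with probability at most $2^{\lambda^2}(C\ell/q)^{\lambda^2/2}$. Both probabilities are negligible.

Hence some pair is empty and receives no mark inside the box. It stays empty, because each of its sites has at most one neighbour outside the pair. The part of the box above it evolves as a confined process started inside $\hat\zeta_u$, and so it remains inside $\hat\zeta$. This proves the claim. By iteration, $P$ advances at most $C\lambda^2t/\ell<r/2$ during a time $t$.

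A rejection before time $0$, or within distance $r$ of $\Lambda_0$, has probability at most $Cr^2tq^{-1-\Gamma}$. Suppose instead that the first rejection occurs at a more distant site $x$. We erase the clusters adjacent to $x$ and restart the restricted process from the resulting state, calling it $\hat\zeta'$. At this moment $\zeta\subset\hat\zeta'\cup P$ for a half-plane $P$ at distance at least $r-C$ from $\Lambda_0$. By the speed limit, $\zeta\subset\hat\zeta'$ on $\Lambda_0$ until time $t$, unless $\hat\zeta'$ has a rejection or meets one of the negligible events above.

The weight of the state before the erasure is that of the state after it, times that of the erased clusters. By~(\ref{eq:flux}), for any event $\mathcal E$ concerning the subsequent evolution,
\begin{equation}
\PP(\text{a first rejection occurs and $\hat\zeta'$ then realises }\mathcal E)\le Ct^3q^{-1-\Gamma}\;\hat\PP(\mathcal E).
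\end{equation}
The prefactor is at most $Cq^{\gamma-1}\ll\eps$, because $t^3\le q^{\Gamma+\gamma}$. The probability that $\hat\zeta'$ realises $\cA$ is therefore at most $\hat\PP(\cA)$. The probability of a second rejection is at most $\eps\cdot Ct^3q^{-1-\Gamma}\le Cr^2tq^{-1-\Gamma}$. Adding these contributions proves the lemma.
\end{proof}

\section{Birth and growth of a single droplet}
\label{sec:growth}

This Section concerns only the lower process $\xi$.

\subsection{Stability of rectangles}

Fix an integer $a\ge2$. An {\it $a$-shape} is a rectangle with sides between $a$ and $C\ell$, possibly with a segment of at least $a$ sites attached along one side. A {\it hole} is a site of the shape that is not in $\xi$.

\begin{lemma}
\label{lem:stab}
Let $\xi$ be confined to an $a$-shape.

(a) If it starts full, it has at most $a-2$ holes up to time $u$, except with probability $Cuq^{-h(a-1)}$. It is full at time $u$, except with probability $Cq^{-h}+Cuq^{-h(a-1)}$.

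(b) From any state with at most $a-2$ holes, it is full one unit of time later with probability at least $1/C$. It leaves the full state at rate $O(q^{-h})$.
\end{lemma}

\begin{proof}
A set of at most $a-1$ holes empties no row or column, so it cannot reduce $Z$. Its weight relative to the full state factorises over its connected components. A component of $j$ sites contributes a factor at most $Cq^{-hj}$.

Unless it is near one of the corners, the component also splits a row or a column, which costs a further factor $1/w$. If it does not touch the boundary it splits both. These two cases offer $O(\ell)$ and $O(\ell^2)$ positions, and $\ell\ll w$. The states with $j\le a-1$ holes thus have total relative weight $O(q^{-hj})$.

The stationary chain restricted to at most $a-2$ holes is therefore full with probability $1-O(q^{-h})$. By detailed balance it attempts to create one hole too many at rate $O(q^{-h(a-1)})$. This gives (a).

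The same count shows that the total jump rate is $O(1)$ in any state with at most $a-2$ holes, and $O(q^{-h})$ in the full state. Such a state contains a full row and a full column of the rectangle, and a site of the segment. Its holes can therefore be filled in turn by moves with $n\ge2$, each of rate at least $1/2$. This gives (b).
\end{proof}

We choose $K>k$ so large that the first exception in (a) is negligible for $a=K$ and all the times considered. We also set
\begin{equation}
\Delta=\lambda^4/\eps .
\end{equation}

\begin{lemma}
\label{lem:grow}
Let $B$ be a rectangle with sides between $K$ and $\ell$ and aspect ratio at most two. Confine $\xi$ to $B$, and let it initially contain a $K\times K$ square. Outside a negligible event, it misses at most $K$ sites of $B$ throughout $[\Delta,2\Delta]$.
\end{lemma}

\begin{proof}
Suppose that $\xi$ contains a $K$-shape at a stopping time. From then on it contains the process confined to that shape and started full. By Lemma~\ref{lem:stab}, in each successive interval of length two, the latter is full during the second half with conditional probability at least $1/C$. This holds as long as the negligible exception has not occurred.

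The rings outside the shape are independent of the confined process. During that second half they lengthen an incomplete segment by one site with probability at least $1/C$. If the shape is a rectangle, they attach a segment of $K$ sites to a side of length $j$ with probability at least $j\eps/C$. Indeed, the side offers $\lfloor j/K\rfloor$ disjoint positions. At each of them it suffices that the $K$ sites ring once each, in order, the first with $U<p_1$ and the others with $U<p_2$.

Thus, apart from the negligible exception,
\begin{equation}
\text{a row of length $j$ is added in a mean time at most } C\Big(\frac1{j\eps}+j\Big).
\label{eq:row}
\end{equation}
Moreover, outside a negligible event each elementary step takes at most $\lambda^2$ times its mean bound. We add rows and columns so that the aspect ratio stays at most two. Then $B$ is covered within a time $C\lambda^2(\lambda/\eps+\ell^2)\le\Delta$. From then on we apply Lemma~\ref{lem:stab}(a) to $B$.
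\end{proof}

\subsection{Nucleation}

\begin{lemma}
\label{lem:nuc}
Let $1/\eps\le u\le\Delta$. Confine $\xi$ to a $K\times K$ square and start it empty. It fills the square at some time before $2u$ with probability at least $\lambda^{-C}u\,q^{-1-\Gamma}$.
\end{lemma}

\begin{proof}
A given corner site enters $\xi$ before time $u$ with probability at least $u/(Cq)$. We then pass through the quasi-squares, using the strong Markov property at each step.

Suppose that $\xi$ contains a quasi-square with shorter side $a$. If $a=1$, the next row is added within unit time with probability at least $\eps/C$.

If $a\ge2$, let $u_a=\min(q^{h(a-1)},1/\eps)/\lambda$. In each unit interval, the sites of the next row ring in the manner described in the previous proof with probability at least $\eps/C$. This happens before $u_a$ with probability at least $u_a\eps/C$. The first such interval is independent of the process confined to the quasi-square. By Lemma~\ref{lem:stab}, that process is full throughout the interval with probability $1-o(1)$.

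In all cases the step succeeds with probability at least $\min(1,\eps q^{h(a-1)})/(C\lambda)$. Each $a=1,\dots,K-1$ occurs twice, and the steps take a total time $o(1/\eps)$. The product of their probabilities is at least $\lambda^{-C}q^{-\Gamma}$ by~(\ref{eq:kappa}).
\end{proof}

\section{The lifetime}
\label{sec:life}

\subsection{The upper bounds}

Let $\cA$ be the event that a given bond lies in the set at a given time $t'\le t$. Lemma~\ref{lem:neg}(a) with $j=1$, Lemma~\ref{lem:loc} and (R1) give
\begin{equation}
\phi(t')\le q\,\alpha(\cA)\le C\eps+Cr^2t\,q^{-\Gamma}.
\end{equation}
In case (i) we have $\Gamma=2\gamma$, and the right-hand side is $q^{2\delta}\eps^{1-8\eta/3+o(1)}$ with $\delta$ arbitrarily small. In case (ii) it is at most $C\eps+C\lambda^6(t/q^\kappa)^3$. Both upper bounds follow.

\subsection{The lower bound for $T\le3T_c/4$}

Let $\rho=q^{-\delta}e^{4\eps t/3}$, with $\delta$ small enough that $\rho$ is a positive power of $q$. Confine $\xi$ to a square $B$ of side $10\rho$ and start it empty. The central square of side $\rho$ contains $\rho^2/K^2$ disjoint $K\times K$ squares. By Lemma~\ref{lem:nuc} and independence, one of them is filled before time $2/\eps$ with probability at least $\lambda^{-C}\rho^2\eps/q$.

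We now sharpen~(\ref{eq:row}). Suppose that $\xi$ contains a rectangle with sides at least $K$ and half-perimeter $Z\in[8K,\rho]$. We stop counting time if the negligible exception of Lemma~\ref{lem:stab}(a) occurs. Cut time into slots of length $\lambda^2$. By Lemma~\ref{lem:stab}(b), with conditional probability $1-o(1)$, either that exception occurs or the process confined to the rectangle is full during all but the first $\lambda$ time units of the slot.

At least $2Z-8K$ outer neighbours $y$ are at distance $K$ or more from the corners. Each receives marks at rate $p_1\simeq\eps$. After a mark, one of the two lateral neighbours rings before $y$ with probability $2/3$. With probability $1-o(1)$, all rings within distance $K$ of $y$ during the next $\lambda$ time units have $U<p_2$. The two new sites then support each other, and with probability $1-o(1)$ they grow into a segment of $K$ sites within that time.

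Since $\eps Z\lambda^2\to0$, slots with two marks give a correction of relative size $o(1)$. A slot thus produces a segment with probability at least $(2/3-o(1))\,\eps\,(2Z-8K)\lambda^2$. Completing the row takes a mean time $O(Z)=o(1/(\eps Z))$. Altogether, $Z$ increases by one in a mean time at most
\begin{equation}
\frac{3/4+o(1)}{\eps\,(Z-4K)} .
\end{equation}

By~(\ref{eq:row}), the steps with $Z<8K$ take a mean time $O(1/\eps)$. Once $Z=\rho$, adding at most $\rho/2$ rows along the longer side also takes a mean time $O(1/\eps)$. We obtain a rectangle in $B$ with both sides at least $\rho/2$ in a mean time
\begin{equation}
\Big(\frac34+o(1)\Big)\frac{\ln\rho}{\eps}=t-\Big(\frac34\delta+o(1)\Big)\frac\lambda\eps .
\end{equation}
This is at most a fixed fraction of $t$, smaller than one. By Markov's inequality the growth is completed before time $t$ with probability at least $1/C$. By Lemma~\ref{lem:stab} the rectangle then keeps all but $K$ of its sites until time $t$.

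Let $\cG$ be the event that $\xi_t$ contains at least $\rho^2/4$ bonds. We have shown that $\PP(\cG)\ge\lambda^{-C}\rho^2\eps/q$. Let $\cA$ be the event that a site of $B$ is doubled during $[0,t]$. By Lemma~\ref{lem:loc} and (R2),
\begin{equation}
q\,\alpha(\cA)\le Cr^2(\eps+t\eps^2)=o(1).
\end{equation}
By Lemma~\ref{lem:neg}(b), colour $c$ then has at least $\rho^2/4$ bonds in $B$ with probability at least $\PP(\cG)/2$. Summing over $c$ and using translation invariance gives $\phi(t)\ge\lambda^{-C}\rho^2\eps$. Since $\delta$ is arbitrarily small, part (i) is proved.

\subsection{The lower bound for $T>3T_c/4$}

A droplet must now cover a distance much larger than $\ell$, and on the way it meets many subcritical droplets of other colours. We show that it gets round them.

Cut the lattice into square {\it cells} of side $\rho=\ell/\lambda^3$, and each cell into $N^2$ square {\it blocks}, with $N=\lambda^7$. Cut time into {\it windows} of length $\Delta$, the last of which ends at $t$. A block is {\it filled} if at most $K$ of its sites do not have colour $c$. It is {\it spoiled} in a window if another colour doubles one of its sites during that window.

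Let $\Lambda_0$ be a box of side $t/\ell$. All the cells that we use lie in its central half. Let $\cA_*$ be the event that some box of side $\ell$ in $\Lambda_0$ contains at least $m$ sites of the set at some time before $t$. Let $Q$ be a $3\times3$ array of cells, and let $\cA_Q$ be the event that a site of $Q$ is doubled during two given consecutive windows. For $t\le q^\kappa/\lambda^3$, Lemma~\ref{lem:loc}, (R2) and (R3) give
\begin{equation}
q\,\alpha(\cA_*)=o(1),\qquad q\,\alpha(\cA_Q)\le C\rho^2(\eps+\Delta\eps^2)+o(1)=o(1).
\label{eq:small}
\end{equation}

\paragraph{Few blocks are spoiled.} Suppose that no colour other than $c$ realises $\cA_*$. We claim that, outside a negligible event, each $Q$ has at most $C\lambda^6$ spoiled blocks in each window.

By Lemma~\ref{lem:neg}(a) and~(\ref{eq:small}), at most $\lambda$ colours double a site of $Q$ during the window, outside a negligible event. It remains to show that each colour $c'\ne c$ spoils at most $C\lambda^5$ blocks.

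At all times, the closure of $X^{c'}\cap\Lambda_0$ consists of rectangles of half-perimeter at most $2m$. Otherwise, the first larger rectangle formed in the merging procedure would have half-perimeter at most $4m$ and contain more than $m$ sites of $X^{c'}$, which would realise $\cA_*$.

The loss of a site can only shrink this closure. The gain of a site with two neighbours in $X^{c'}\cap\Lambda_0$ does not change it. Any other gain enlarges it only within distance $2m$ of the gained site. Near $Q$, such gains occur at rate at most $Cm\eps+\ell^2/q\le C\eps$ until $c'$ realises $\cA_*$. Outside a negligible event there are at most $\lambda^5$ of them in a window.

All the sites of $Q$ doubled by $c'$ thus lie within a bounded distance of these gains, or of the at most $m$ sites of colour $c'$ present near $Q$ when the window starts. The claim follows.

\paragraph{Filled blocks spread.} A filled block contains a $K\times K$ square of colour $c$. We apply Lemma~\ref{lem:grow} to the block alone and to its union with an adjacent block. Outside a negligible event, a filled and unspoiled block stays filled at the end of the window, and its unspoiled neighbours become filled.

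Let $O$ and $O'$ be the sets of filled blocks of $Q$ at the start and at the end of a window, and let $\partial O$ be the outer boundary of $O$ in $Q$. Then
\begin{equation}
|O'|\ge|O|+|\partial O|-C\lambda^6 .
\end{equation}
If both $O$ and its complement in $Q$ have at least $N^2/4$ blocks, the isoperimetric inequality in a square grid gives $|\partial O|\ge N/C\gg\lambda^6$. In that case $|O'|>|O|$. If the complement has fewer than $N^2/4$ blocks, it has fewer than $N^2/2$ after the window.

Consequently, if one cell of $Q$ has half of its blocks filled, then from $9N^2$ windows later onwards all nine cells do. In a time $t/2$ this property spreads over a distance of $d=t/(20N^2\Delta)$ cells. We have $d\ge1$ in the range of the theorem if $C$ is large, and $d\rho\ll t/\ell$.

\paragraph{Counting seeds.} Consider the cells within distance $d$ of the central cell of $\Lambda_0$, together with disjoint pairs of consecutive windows in $[0,t/2]$. There are $n\ge d^2t/(C\Delta)$ combinations of a cell and a pair of windows.

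For each combination, run $\xi$ confined to the cell, starting empty at the beginning of the first window. Let $\cG$ be the event that it misses at most $K$ sites at the end of the second. These $n$ events are independent. By Lemmas~\ref{lem:nuc} and~\ref{lem:grow}, their common probability satisfies $p\ge\lambda^{-C}\rho^2\Delta\,q^{-1-\Gamma}$. Hence
\begin{equation}
np\ge\lambda^{-C}\,t^3\eps\,q^{-1-\Gamma}.
\end{equation}

Let $W$ count the combinations for which $\cG$ occurs and no other colour realises $\cA_*\cup\cA_Q$, with $Q$ centred on the cell and the same two windows. Lemma~\ref{lem:neg}(b) and~(\ref{eq:small}) give $\EE W\ge np/2$. Independence gives $\EE W^2\le np+(np)^2$. By the Cauchy--Schwarz inequality,
\begin{equation}
\PP(W\ge1)\ge\tfrac18\min(1,np).
\end{equation}

If $W\ge1$, some cell has all its blocks filled before time $t/2$, and no other colour realises $\cA_*$. Outside a negligible event, the central cell then has half of its blocks filled at time $t$. It thus contains at least $\rho^2/C$ bonds of colour $c$. Summing over $c$ and using translation invariance,
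\begin{equation}
\phi(t)\ge\lambda^{-C}\,t^3\eps\,q^{-\Gamma}\ge\lambda^{-C}(t/q^\kappa)^3 ,
\end{equation}
where the constant $C$ may change between the two bounds. This completes the proof of the theorem. \hfill$\square$

\section{Conclusions}
\label{sec:concl}

We obtained the time-scale on which the large $q$ Potts model starts to order, for all temperatures between the pseudo spinodal and $T_c$. The metastable state survives the thermodynamic limit, and its lifetime is given by~(\ref{eq:tm}). The exponent $\kappa$ is continuous and piecewise linear in $T_c/T$. It vanishes at the pseudo spinodal $T_0=T_c/2$ of~\cite{CCP}, and it has further kinks at $3T_c/4$, $5T_c/6$, $7T_c/8,\dots$, where the critical droplet changes. It diverges as $T_c/[12(T_c-T)]$ near $T_c$.

The exponent is lower by $1/3$ than the Ising formula of~\cite{DS} would give for a single colour, because any of the $q$ colours can nucleate. It exceeds the exponent $\theta$ of the Arrhenius time $e^{J/T}$ exactly when $T>11T_c/13$.

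The formula can be compared with the boundary of the metastable region in Fig.~1 of~\cite{CCP}. That boundary passes through $T/T_c\approx0.94$, $0.92$, $0.90$ and $0.87$ for $q=10^4$, $10^5$, $10^6$ and $10^9$. At these four points~(\ref{eq:kappa}) gives $\log_{10}q^\kappa\approx5.8$, $5.5$, $5.3$ and $6.2$, which suggests that the boundary is a line of constant observation time. This is only a consistency check, since the theorem requires $h\ln q\gg1$. The fifth point, $q=10^3$ with $h\ln q\approx0.14$, is far from this line.

One step remains open. Our lower bounds stop when the ordered fraction reaches an inverse power of $\ln q$ in case (ii), and an arbitrarily small inverse power of $q$ in case (i). We expect the transformation to be completed on the same time-scale. Proving this requires control of the growth fronts after grains of different colours have met.

\begin{thebibliography}{99}
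\bibitem{Potts} R. B. Potts, Proc. Cambridge Philos. Soc. {\bf 48}, 106 (1952).
\bibitem{Wu} F. Y. Wu, Rev. Mod. Phys. {\bf 54}, 235 (1982).
\bibitem{Mazzarisi} O. Mazzarisi, F. Corberi, L. F. Cugliandolo and M. Picco, J. Stat. Mech. (2020) 063214.
\bibitem{CCP} F. Chippari, L. F. Cugliandolo and M. Picco, J. Stat. Mech. (2021) 093201, arXiv:2102.01035.
\bibitem{CP} F. Chippari and M. Picco, {\it Freezing vs. equilibration dynamics in the Potts model}, arXiv:2208.08770.
\bibitem{Corberi} F. Corberi, L. F. Cugliandolo, M. Esposito, O. Mazzarisi and M. Picco, J. Stat. Mech. (2022) 073204, arXiv:2102.01003.
\bibitem{MM} J. L. Meunier and A. Morel, Eur. Phys. J. B {\bf 13}, 341 (2000).
\bibitem{PRV} A. Pelissetto, D. Rossini and E. Vicari, {\it Spinodal-like scaling behavior after a temperature quench across the first-order phase transition in three-dimensional $q$-state Potts models}, arXiv:2604.25351.
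\bibitem{KA} A. N. Kolmogorov, Izv. Akad. Nauk SSSR Ser. Mat. {\bf 1}, 355 (1937); M. Avrami, J. Chem. Phys. {\bf 7}, 1103 (1939).
\bibitem{NS} E. J. Neves and R. H. Schonmann, Commun. Math. Phys. {\bf 137}, 209 (1991).
\bibitem{DS} P. Dehghanpour and R. H. Schonmann, Commun. Math. Phys. {\bf 188}, 89 (1997).
\bibitem{KS} H. Kesten and R. H. Schonmann, Probab. Theory Relat. Fields {\bf 101}, 435 (1995).
\bibitem{CM} R. Cerf and F. Manzo, Ann. Probab. {\bf 41}, 3697 (2013).
\bibitem{Schonmann} R. H. Schonmann, Commun. Math. Phys. {\bf 161}, 1 (1994).
\bibitem{AL} M. Aizenman and J. L. Lebowitz, J. Phys. A {\bf 21}, 3801 (1988).
\bibitem{Liggett} T. M. Liggett, {\it Interacting Particle Systems} (Springer, New York, 1985), Chap.~VIII.
\end{thebibliography}

\end{document}
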